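\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Singularities of pairs via a single jet scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

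Consider a closed subscheme $Y$ of a smooth $n$-dimensional variety $X$, and
denote by $Y_m$ its $m$th jet scheme. Musta\c{t}\v{a} proved in
\cite{mustata} that over $\CC$ the log canonical threshold of $(X,Y)$ equals
$$n-\sup_{m\geq 0}\frac{\dim Y_m}{m+1},$$
and Zhu \cite{zhu} extended the formula to positive characteristic.
According to this formula, one jet scheme gives only an upper bound for the
threshold. The values of $m$ for which \cite{mustata} shows the bound to be
exact are defined through a log resolution of the pair, and a log resolution
already determines the threshold.

In this paper we remove the resolution from the statement, by answering two
questions. How much does an arbitrary jet scheme know about the threshold?
How far does one have to go in order to reach the supremum?

For a closed point $x\in Y$, let $Y_m^x$ be the fiber of $Y_m$ over $x$ and
let $c_x(X,Y)$ be the log canonical threshold at $x$. The following theorem
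answers the first question.

\begin{theorem}\label{main1}
Let $X$ be a smooth $n$-dimensional variety over an algebraically closed
field of any characteristic, $Y\subsetneq X$ a closed subscheme, and $x\in Y$
a closed point. For every $m\geq 1$ we have
$$n-\frac{\dim Y_m^x}{m}\ \leq\ c_x(X,Y)\ \leq\ n-\frac{\dim Y_m^x}{m+1}.$$
\end{theorem}

The new inequality is the one on the left. The two sides differ by at most
$n/(m+1)$, whatever the singularities of $Y$ are, and for all $n$ and $m$
each of them is attained by some pair. Hence the threshold can also be
bounded from below using one jet scheme, with no condition on its order.

\begin{corollary}\label{cor1}
Under the above hypotheses,
$$c_x(X,Y)=n-\inf_{m\geq 1}\frac{\dim Y_m^x}{m}.$$
In particular, over $\CC$ the pair $(X,q\cdot Y)$ is Kawamata log terminal
at $x$ if and only if $\dim Y_m^x<m(n-q)$ for at least one $m\geq 1$.
\end{corollary}

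Our second result says that the supremum is reached early.

\begin{theorem}\label{main2}
For every $n$ there is a constant $C_n$ with the following property.
If $X$, $Y$ and $x$ are as above and the ground field is $\CC$, then there is
a divisor $E$ over $X$ computing $c_x(X,Y)$ such that $N=\ord_E(Y)$ satisfies
\begin{enumerate}
\item $N\leq C_nd^n$, if $X=\Aff^n$ and $Y$ is defined by polynomials of
degree at most $d$;
\item $N\leq C_n e(\fa)$, if $Y$ is supported at $x$, where $e(\fa)$ is the
Hilbert--Samuel multiplicity of its ideal $\fa$.
\end{enumerate}
Whenever $N$ divides $m+1$, the scheme $Y_m$ has dimension
$(m+1)(n-c_x(X,Y))$ over every small enough neighbourhood of $x$.
\end{theorem}

Both bounds are optimal up to the value of $C_n$. For comparison, the bounds
on a full resolution obtained in \cite{bgmw} lie in the Grzegorczyk class
${\mathcal E}^{n+3}$. Taken together, the two theorems give a form of the main
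result of \cite{mustata} in which any one sufficiently large $m$ can be used,
and the meaning of ``large'' involves no resolution.

\begin{corollary}\label{cor2}
Let $Y\subsetneq X=\Aff^n_{\CC}$ be defined by polynomials of degree at most
$d$, let $x\in Y$, and let $q>0$ be a rational number with denominator $b$.
Fix any $m\geq nbC_nd^n$. Then:
\begin{enumerate}
\item $(X,q\cdot Y)$ is log canonical at $x$ if and only if
$\dim Y_m^x\leq(m+1)(n-q)$.
\item $(X,q\cdot Y)$ is Kawamata log terminal at $x$ if and only if
$\dim Y_m^x<m(n-q)$.
\end{enumerate}
\end{corollary}

Two earlier results are close in spirit to Theorem~\ref{main1}. It follows
from the work of Demailly and Koll\'ar \cite{dk} that truncating the equations
of $Y$ after order $m$ changes the threshold by at most $n/(m+1)$; this does
not say how to find the threshold of the truncation. On the analytic side,
Guan and Zhou \cite{gz} bound from below the volume of the sublevel sets of a
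plurisubharmonic function, and our inequality can be seen as an analogue for
sets of arcs.

We should also say what is not proved here. The constant $C_n$ comes from a
theorem of Hacon, M\textsuperscript{c}Kernan and Xu, and we do not make it
explicit. Theorem~\ref{main2} is limited to characteristic zero. Finally, our
results concern thresholds only. They do not reach the ascending chain
condition for minimal log discrepancies, which after Landi's proof of
semicontinuity \cite{landi} is the main open problem in this circle of ideas.

The two proofs go as follows. Theorem~\ref{main1} comes from the inequality
$$\dim Y_{a+b}^x\leq\dim Y_a^x+\dim Y_b^x,$$
which holds for every scheme. To prove it, we place a fat point of length
$a+b+1$ on the hyperbola $uv=\epsilon$, and let it run into the node as
$\epsilon$ goes to zero. If the speed is chosen correctly, the limit consists
of two fat points, of lengths $a+1$ and $b+1$, one on each branch, glued at
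the origin. Thus $Y_{a+b}^x$ and $Y_a^x\times Y_b^x$ are the general and the
special fiber of one family, and we can compare their dimensions at the
constant jet. For Theorem~\ref{main2} we use the log canonical modification
in place of a resolution. One of its boundary components computes the
threshold. Every component has log canonical volume bounded from below, while
the sum of these volumes, weighted by the orders of vanishing of $Y$, is
bounded from above by an intersection number.

\smallskip

In the first section we collect what we need from birational geometry.
The second section recalls the relation between jets and divisors and
contains the proof of subadditivity. The results stated above are proved in
the third section. In the last one we give applications. For example, we show
that every threshold can be computed up to a factor $1+\epsilon$ with at most
$n/\epsilon+1$ blow-ups, and we bound the relevant jet level of an isolated
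hypersurface singularity linearly in its Milnor number. We end with the
monomial ideals which show that our estimates are sharp.

\section{Thresholds and log canonical modifications}

Schemes are of finite type over an algebraically closed field $k$, and points
are closed. Throughout, $X$ is a smooth variety of dimension $n\geq 1$,
$Y\subsetneq X$ is a closed subscheme with ideal $\fa$, and $x\in Y$.
A divisor over $X$ is a prime divisor $E$ on a normal variety $X'$ with a
birational morphism to $X$. Its center is the closure of its image in $X$,
and its log discrepancy is $A(E)=1+\ord_E(K_{X'/X})$.

\begin{definition}
The log canonical threshold at $x$ is
$$c_x(X,Y)=\inf_E\frac{A(E)}{\ord_E(Y)},$$
where $E$ runs over the divisors over $X$ with $\ord_E(Y)>0$ whose center
contains $x$. We say that such a divisor computes the threshold if it
achieves the infimum.
\end{definition}

Blowing up $x$ shows that $c_x(X,Y)\leq n$. In the rest of this section we
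assume that $k=\CC$. In this case $(X,q\cdot Y)$ is log canonical at $x$ if and
only if $q\leq c_x(X,Y)$, and it is Kawamata log terminal at $x$ if and only
if $q<c_x(X,Y)$. We begin with the standard passage from ideals to divisors,
keeping track of the valuations.

\begin{lemma}\label{general}
Suppose that $X$ is affine, let $g_0,\ldots,g_n$ be general linear
combinations of a finite set of generators of $\fa$, and let $D$ be the
divisor of $g_0\cdots g_n$.
\begin{enumerate}
\item We have $c_x(X,D)=c_x(X,Y)/(n+1)<1$. If $E$ computes $c_x(X,D)$, then
$\ord_E(D)=(n+1)\ord_E(Y)$, hence $E$ computes $c_x(X,Y)$.
\item Every divisor $E$ over $X$ satisfies
$\ord_E(D)-A(E)\leq(n+1)\ord_E(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\colon X'\to X$ be a log resolution of $(X,Y)$, with
$\fa\cO_{X'}=\cO_{X'}(-F)$. By Bertini's theorem, $\mu^*D=(n+1)F+M$, where $M$
is reduced, has no component in common with $F+K_{X'/X}$, and the sum of
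these three divisors has simple normal crossings. Put $t=c_x(X,Y)/(n+1)$.
Since $t<1$, we read off from the resolution that $c_x(X,D)=t$.

If $E$ computes this threshold, then its center on $X'$ is a component of an
intersection of prime divisors having coefficient one in $t\mu^*D-K_{X'/X}$.
The components of $M$ have coefficient $t<1$, so by the normal crossings
condition none of them contains this center. Thus $\ord_E(M)=0$, which
proves (1).

Since $(X',M)$ is log canonical and $K_{X'/X}$ is effective, we have
$\ord_E(M)\leq A(E)$ for every $E$. This is (2).
\end{proof}

\begin{theorem}[\cite{ox}, Theorem 1.1]\label{modification}
Let $D$ be an effective divisor on $X$. There is a projective birational
morphism $\pi\colon Z\to X$, with $Z$ normal, having the following property.
If $B$ is the sum of the strict transform of $D_{\rm red}$ and of all
exceptional prime divisors, then $(Z,B)$ is log canonical and $K_Z+B$ is
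$\pi$-ample.
\end{theorem}

The pair $(Z,B)$ is called the log canonical modification of
$(X,D_{\rm red})$. Note that $\pi$ is an isomorphism over the open set where
$(X,D_{\rm red})$ is log canonical. Indeed, over this set
$K_Z+B-\pi^*(K_X+D_{\rm red})$ is effective, exceptional and $\pi$-ample. It
vanishes by the negativity lemma, so that $\pi$ is finite there.

\begin{lemma}\label{component}
If $x\in D$, then some component of $B$ computes $c_x(X,D)$.
\end{lemma}

\begin{proof}
After shrinking $X$, we may assume that the center of every component of $B$
contains $x$. Let $t$ be the minimum of $A(E)/\ord_E(D)$ over the components
$E$ of $B$. It is enough to show that $(X,tD)$ is log canonical. We have
$$K_Z+B=\pi^*(K_X+tD)+\sum_E\bigl(A(E)-t\ord_E(D)\bigr)E.$$
The sum is effective by the choice of $t$, and it is $\QQ$-Cartier because
the other two terms are. Therefore the log discrepancies of $(X,tD)$ are at
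least those of $(Z,B)$, which are nonnegative.
\end{proof}

The constant in Theorem~\ref{main2} is supplied by the following result.

\begin{theorem}[\cite{hmx}, Theorem 1.3]\label{volume}
For every $r\geq 1$ there is $v_r>0$ such that $(K_V+\Delta)^r\geq v_r$
whenever $(V,\Delta)$ is a projective log canonical pair of dimension $r$,
with $K_V+\Delta$ ample and with coefficients in
$\{1-1/j\mid j\geq 1\}\cup\{1\}$.
\end{theorem}

\begin{corollary}\label{adjunction}
Let $(Z,B)$ be a log canonical pair of dimension $n\geq 2$, with $B$ reduced.
If $E$ is a projective component of $B$ on which $K_Z+B$ is ample, then
$(K_Z+B)^{n-1}\cdot E\geq v_{n-1}$.
\end{corollary}

\begin{proof}
By adjunction (see \cite{kollar}, Sections 3.3 and 4.1), the pull-back of
$K_Z+B$ to the normalization $V$ of $E$ has the form $K_V+\Delta$, with
$(V,\Delta)$ as in Theorem~\ref{volume}.
\end{proof}

\section{Jet schemes and a degeneration of fat points}

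In this section the characteristic is arbitrary. For a scheme $W$, the scheme
$W_m$ represents the functor $R\mapsto W(R[t]/(t^{m+1}))$. We write
$\rho_m\colon W_m\to W$ for the projection and $W_m^w$ for its fiber over
$w\in W$.

The substitutions $t\mapsto\lambda t$, for $\lambda\in k^*$, preserve each
irreducible component of $W_m$ and of $W_m^w$. As $\lambda$ goes to zero, they
take a jet to the constant jet with the same origin. As in \cite{mustata}, it
follows that $\rho_m(T)$ is closed for every component $T$ of $W_m$, and that
every component of $W_m^w$ contains the constant jet.

We denote by $\dim_wW_m$ the largest dimension of a component $T$ of $W_m$
with $w\in\rho_m(T)$. This is the dimension of $W_m$ over any small enough
neighbourhood of $w$, and the theorem on the dimension of fibers gives
\begin{equation}\label{fibers}
\dim_wW_m-\dim W\ \leq\ \dim W_m^w\ \leq\ \dim_wW_m.
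\end{equation}

An irreducible closed cylinder $C$ in the space of arcs of $X$ is the inverse
image of an irreducible closed subset $T\subseteq X_m$, for some $m$. We put
$\codim C=(m+1)n-\dim T$ and denote by $\ord_C$ the order of vanishing along
the generic arc of $C$. The next result is due to Ein, Lazarsfeld and
Musta\c{t}\v{a} over $\CC$, and to Zhu in general.

\begin{theorem}[\cite{elm}, \cite{zhu}]\label{cylinders}
If $C$ is an irreducible closed cylinder which does not dominate $X$, then
$\ord_C=j\cdot\ord_E$ for a divisor $E$ over $X$ and an integer $j\geq 1$,
and $\codim C\geq jA(E)$. Conversely, for all $E$ and $j$ there is such a
cylinder with $\ord_C=j\cdot\ord_E$ and $\codim C=jA(E)$.
\end{theorem}

We will use it through the following known consequence.

\begin{corollary}\label{known}
For every $m\geq 0$ we have $\dim_xY_m\leq(m+1)(n-c_x(X,Y))$. If the center of
$E$ contains $x$, and $N=\ord_E(Y)$ is positive and divides $m+1$, then
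$\dim_xY_m\geq(m+1)(n-A(E)/N)$.
\end{corollary}

\begin{proof}
A component $T$ of $Y_m$ with $x\in\rho_m(T)$ defines a cylinder $C$ with
$\ord_C(Y)\geq m+1$ whose valuation has center $\rho_m(T)$. Hence
$\codim C\geq(m+1)c_x(X,Y)$. For the second assertion, take the cylinder
associated to $E$ and $j=(m+1)/N$. Its image in $X_m$ lies in a component $T$
of $Y_m$. This component has codimension at most $jA(E)$ in $X_m$, and
$\rho_m(T)$ contains the center of $E$.
\end{proof}

We now construct the degeneration described in the Introduction. Over $\CC$,
the fact that the special fiber below is a limit of curvilinear schemes is a
case of Brian\c{c}on's theorem \cite{briancon}. We give an explicit family,
which works in every characteristic.

\begin{lemma}\label{family}
For all $a,b\geq 1$ there are a $k[s]$-algebra $\cA$, free of rank $a+b+1$,
and a $k[s]$-algebra homomorphism $\cA\to k[s]$, such that
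\begin{align*}
\cA/(s-\lambda)&\simeq k[t]/(t^{a+b+1})\quad\text{for all }\lambda\in k^*,\\
\cA/(s)&\simeq k[u,v]/(uv,u^{a+1},v^{b+1}).
\end{align*}
\end{lemma}

\begin{proof}
In $R=k[t]/(t^{a+b+1})$ the element $z=1+t$ is a unit. The powers
$1,z,\ldots,z^{a+b}$ form a basis of $R$, hence so do $z^{-b},\ldots,z^a$.
In $R[s,s^{-1}]$ we put
$$u=s^{b+1}z,\qquad v=s^{a+1}z^{-1},$$
and we let $\cA$ be the free $k[s]$-submodule with basis
$1,u,\ldots,u^a,v,\ldots,v^b$.

Let $e=(a+1)(b+1)$. For $0\leq i\leq a$ and $1\leq j\leq b$, the elements
$$s^ez^i=s^{(b+1)(a+1-i)}u^i\quad\text{and}\quad
s^ez^{-j}=s^{(a+1)(b+1-j)}v^j$$
lie in $s\cA$. Therefore $s^eR\subseteq s\cA$. In particular,
$u^{a+1}=s^ez^{a+1}$ and $v^{b+1}=s^ez^{-b-1}$ lie in $s\cA$. Since moreover
$uv=s^{a+b+2}$, the module $\cA$ is stable under multiplication by $u$ and
$v$, so it is the $k[s]$-subalgebra which they generate.

The same relations give a surjection
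$k[u,v]/(uv,u^{a+1},v^{b+1})\to\cA/(s)$ between algebras of dimension
$a+b+1$, which must be an isomorphism. The other fibers are isomorphic to $R$
because $\cA[s^{-1}]=R[s,s^{-1}]$. Finally, setting $t=0$ maps $\cA$ onto
$k[s]$.
\end{proof}

The comparison of dimensions at the constant jet in the next proof is the one
used in \cite{mustata}, Proposition 2.3. The difference is that here the
source of the jets varies, rather than the target. For schemes of maps from
general fat points, see \cite{mustata2}.

\begin{theorem}\label{subadditive}
For every scheme $W$, every $w\in W$ and all $a,b\geq 1$, we have
$$\dim W_{a+b}^w\leq\dim W_a^w+\dim W_b^w.$$
\end{theorem}

\begin{proof}
We may assume that $W\subseteq\Aff^p$ is defined by polynomials $f_{\alpha}$
and that $w$ is the origin. Let $\fn$ be the kernel of the homomorphism
$\cA\to k[s]$ in Lemma~\ref{family}. Since $\cA=k[s]\oplus\fn$, the module
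$\fn$ has a basis $e_1,\ldots,e_{a+b}$, and $\fn/(s-\lambda)\fn$ is the maximal
ideal of the local algebra $\cA/(s-\lambda)$ for every $\lambda\in k$.

We introduce variables $y_{ij}$ and put $\xi_i=\sum_jy_{ij}e_j$, for
$1\leq i\leq p$. The coordinates of the elements
$f_{\alpha}(\xi_1,\ldots,\xi_p)$ in the basis $(e_j)_j$ are polynomials in $s$
and the $y_{ij}$. They define a closed subscheme
$$\cW\subseteq\Aff^{p(a+b)}\times\Aff^1,$$
which contains $\{0\}\times\Aff^1$. Its fiber $\cW_{\lambda}$ over
$\lambda\in\Aff^1$ parametrizes the morphisms $\Spec\cA/(s-\lambda)\to W$
taking the closed point to $w$. Hence $\cW_{\lambda}\simeq W_{a+b}^w$ for
$\lambda\neq 0$, with the origin corresponding to the constant jet.

The maximal ideal of $\cA/(s)$ is the direct sum of the ideals $(u)$ and
$(v)$, whose product is zero. If we write $\xi=\xi'+\xi''$ accordingly, then
$f_{\alpha}(\xi)=f_{\alpha}(\xi')+f_{\alpha}(\xi'')$, with the first term in
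$(u)$ and the second in $(v)$. This shows that
$\cW_0\simeq W_a^w\times W_b^w$.

By Chevalley's theorem, the local dimension of the fibers of $\cW\to\Aff^1$
is upper semicontinuous on $\cW$. Restricting to $\{0\}\times\Aff^1$, we see
that for general $\lambda$ the dimension of $\cW_{\lambda}$ at the origin is
at most $\dim\cW_0$. As every component of $W_{a+b}^w$ contains the constant
jet, the theorem follows.
\end{proof}

\section{The jet schemes which determine the threshold}

We now prove the results stated in the Introduction. We write $c=c_x(X,Y)$
and $\delta_m=\dim Y_m^x$. In this notation Theorem~\ref{main1} reads
\begin{equation}\label{twosided}
m(n-c)\ \leq\ \delta_m\ \leq\ (m+1)(n-c).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1} and Corollary~\ref{cor1}]
The second inequality in (\ref{twosided}) follows from (\ref{fibers}) and
Corollary~\ref{known}. By Theorem~\ref{subadditive} and Fekete's lemma, the
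sequence $\delta_m/m$ converges to its infimum $\ell$. The inequality just
proved gives $\ell\leq n-c$.

Let $E$ be a divisor whose center contains $x$, with $N=\ord_E(Y)>0$. Using
again (\ref{fibers}) and Corollary~\ref{known}, we get
$$\delta_m\geq(m+1)\bigl(n-A(E)/N\bigr)-n$$
for all $m$ such that $N$ divides $m+1$. Letting $m$ go to infinity, we
obtain $\ell\geq n-A(E)/N$. This holds for every such $E$, so that
$\ell=n-c$. This equality is the formula in the corollary, and it contains
the first inequality in (\ref{twosided}). The criterion for being Kawamata log
terminal is the condition $c>q$.
\end{proof}

Theorem~\ref{main2} rests on the two estimates below. The use of a lower
bound for the volume of each component is modelled on the way one bounds the
number of components of a stable variety (see \cite{hmx2}).

\begin{proposition}\label{degree}
Let $D$ be an effective divisor of degree $e\geq 1$ on $\PP^n_{\CC}$, with
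$n\geq 2$, and let $(Z,B)$ be the log canonical modification of
$(\PP^n,D_{\rm red})$. Then
$$\sum_E\ord_E(D)\leq\frac{e(e+n)^{n-1}}{v_{n-1}},$$
where the sum is over all components $E$ of $B$.
\end{proposition}

\begin{proof}
Let $H$ be the pull-back of the hyperplane class by $\pi\colon Z\to\PP^n$. We
first show that $L=K_Z+B+(2n+1)H$ is ample. By the cone theorem for log
canonical pairs (\cite{fujino}, Theorem 1.1), the closed cone of curves of $Z$
is generated by its $(K_Z+B)$-nonnegative part and by curves $\Gamma$ with
$$-2n\leq(K_Z+B)\cdot\Gamma<0.$$
Since $K_Z+B$ is $\pi$-ample, such a curve is not contracted by $\pi$, so that
$H\cdot\Gamma\geq 1$. It follows that $K_Z+B+2nH$ is nef. On the other hand,
$K_Z+B+tH$ is ample for $t\gg 0$, and $L$ is a positive combination of these
two classes.

If $H_1,\ldots,H_{2n+1}$ are the pull-backs of general hyperplanes, then by
Bertini's theorem $(Z,B+\sum_iH_i)$ is log canonical, with reduced boundary.
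Corollary~\ref{adjunction} gives $L^{n-1}\cdot E\geq v_{n-1}$ for every
component $E$ of $B$. Therefore
$$v_{n-1}\sum_E\ord_E(D)\leq L^{n-1}\cdot\pi^*D=e\,(L^{n-1}\cdot H).$$

The sequence $(L^i\cdot H^{n-i})_i$ is log concave by the
Khovanskii--Teissier inequalities (\cite{lazarsfeld}, Section 1.6). Since
$H^n=1$, this gives $L^{n-1}\cdot H\leq(L\cdot H^{n-1})^{n-1}$. We conclude
by the projection formula:
$$L\cdot H^{n-1}=-(n+1)+\deg D_{\rm red}+(2n+1)\leq e+n.\qedhere$$
\end{proof}

\begin{proposition}\label{multiplicity}
Suppose that $k=\CC$, that $X$ is affine of dimension $n\geq 2$, and that $Y$
is supported at $x$. Let $D$ be as in Lemma~\ref{general}, and let
$E_1,\ldots,E_r$ be the exceptional prime divisors on the log canonical
modification of $(X,D)$. Then
$$\sum_i\ord_{E_i}(Y)\leq\frac{(n+1)^{n-1}e(\fa)}{v_{n-1}}.$$
\end{proposition}

\begin{proof}
Away from $x$ the divisor $D$ is reduced with simple normal crossings, and
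at $x$ the pair $(X,D)$ is not log canonical. Thus the modification
$\pi\colon Z\to X$ is an isomorphism precisely over $X\setminus\{x\}$. Put
$$G=\pi^*(K_X+D)-(K_Z+B)=\sum_i\bigl(\ord_{E_i}(D)-A(E_i)\bigr)E_i.$$
Since $-G$ is $\pi$-ample, $G$ is nonzero, and it is effective by the
negativity lemma. For a sufficiently divisible $p$, the ideal
$\fb=\pi_*\cO_Z(-pG)$ is cosupported at $x$ and satisfies
$\fb\cO_Z=\cO_Z(-pG)$. It consists of the functions vanishing along each $E_i$
to order at least $p(\ord_{E_i}(D)-A(E_i))$. By Lemma~\ref{general}(2), we have
$$\fa^{p(n+1)}\subseteq\fb.$$

Consider the mixed multiplicity $e(\fb^{[n-1]};\fa)$. We compute it as an
intersection number on a model dominating $Z$ on which $\fa$ is invertible
(see \cite{lazarsfeld}, Section 1.6). The projection formula and
Corollary~\ref{adjunction} give
\begin{align*}
e(\fb^{[n-1]};\fa)&=p^{n-1}\sum_i\ord_{E_i}(Y)\,
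\bigl((K_Z+B)^{n-1}\cdot E_i\bigr)\\
&\geq p^{n-1}v_{n-1}\sum_i\ord_{E_i}(Y).
\end{align*}
Mixed multiplicities do not decrease when an ideal is replaced by a smaller
one. The above inclusion therefore implies
$e(\fb^{[n-1]};\fa)\leq p^{n-1}(n+1)^{n-1}e(\fa)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $n=1$, we take $E=\{x\}$ and $C_1=1$. For $n\geq 2$ we put
$$C_n=(2n+1)^{n-1}/v_{n-1}.$$
It is enough to treat the two bounds separately, since we can then choose,
among the divisors computing the threshold, one with $\ord_E(Y)$ minimal.

In case (1), we apply Lemma~\ref{general} to generators of degree at most
$d$. Homogenizing each $g_i$ in degree $d$, we extend $D$ to an effective
divisor of degree $e=(n+1)d$ on $\PP^n$. By Lemma~\ref{component}, a boundary
component $E$ of the log canonical modification computes $c_x(X,D)$. By
Lemma~\ref{general}(1) and Proposition~\ref{degree}, this divisor computes
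$c_x(X,Y)$ and
$$\ord_E(Y)=\frac{\ord_E(D)}{n+1}\leq
\frac{d\,\bigl((n+1)d+n\bigr)^{n-1}}{v_{n-1}}\leq C_nd^n.$$

In case (2), we may assume that $X$ is affine. The same two lemmas give a
boundary component $E$ computing both $c_x(X,D)$ and $c_x(X,Y)$. It is
exceptional, because $D$ is reduced and $c_x(X,D)<1$. Hence
$\ord_E(Y)\leq C_ne(\fa)$ by Proposition~\ref{multiplicity}.

The last assertion of the theorem follows from Corollary~\ref{known}, since
$A(E)/N=c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By Theorem~\ref{main2}, the denominator of $c$ is at most $C_nd^n$. Therefore
either $c=q$ or $m|c-q|\geq n$. We apply (\ref{twosided}).

If $c\geq q$, then $\delta_m\leq(m+1)(n-q)$. If $c<q$, then
$$\delta_m\geq m(n-q)+m(q-c)\geq m(n-q)+n>(m+1)(n-q).$$
This proves (1). Similarly, if $c\leq q$, then $\delta_m\geq m(n-q)$, while if
$c>q$, then
$$\delta_m\leq m(n-q)-m(c-q)+(n-c)<m(n-q).\qedhere$$
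\end{proof}

\begin{example}
Let $Y\subset\Aff^2_{\CC}$ be the curve $u^2=v^3$ and let $x$ be the origin.
A jet $u=\sum_{i\geq 1}u_it^i$, $v=\sum_{i\geq 1}v_it^i$ has to satisfy
$u_1=0$ at order two, then $v_1=0$ at order three, and $u_2=0$ at order four.
There is no new condition at order five. Thus $\delta_1,\ldots,\delta_5$ are
$2,3,4,5,7$, and Theorem~\ref{subadditive} is an equality whenever $a+b=5$.
The lower bounds for $c$ given by $m=2,3,4$ are $1/2$, $2/3$ and $3/4$. The
upper bound given by $m=5$ is the true value $5/6$.
\end{example}

\section{The log canonical threshold via one jet scheme}

We now give some applications. Unless stated otherwise, the characteristic is
arbitrary, and $\fm$ denotes the ideal of $x$. The first nontrivial jet scheme
already yields a lower bound which is familiar over $\CC$.

\begin{proposition}\label{cone}
Suppose that $\fa\subseteq\fm^d$, with $d\geq 1$, and that the image of $\fa$
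in $\fm^d/\fm^{d+1}$ defines a subset of codimension $r$ in the tangent space
of $X$ at $x$. Then $c_x(X,Y)\geq r/d$. In particular, $c_x(X,Y)>0$.
\end{proposition}

\begin{proof}
A $d$-jet of $X$ at $x$ lies in $Y_d$ if and only if its tangent vector lies
in this subset. Hence $\dim Y_d^x=nd-r$, and we apply Theorem~\ref{main1}.
If $d$ is the order of $\fa$ at $x$, then $r\geq 1$.
\end{proof}

Next we sharpen the estimate for truncations which follows from \cite{dk}.

\begin{proposition}\label{truncation}
Let $Y'\subsetneq X$ be a closed subscheme whose ideal $\fa'$ satisfies
$\fa'+\fm^{m+1}=\fa+\fm^{m+1}$, where $m\geq 1$. Then
$$c_x(X,Y')\leq c_x(X,Y)+\frac{n-c_x(X,Y)}{m+1}.$$
\end{proposition}

\begin{proof}
The two subschemes have the same $m$-jets at $x$. By (\ref{twosided}), it
follows that $m(n-c_x(X,Y))\leq(m+1)(n-c_x(X,Y'))$, which is the assertion.
\end{proof}

Equality holds when $Y$ is smooth and $\fa'=\fa+\fm^{m+1}$.

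\smallskip

The number of blow-ups needed to compute a threshold exactly is unbounded,
already for plane curves. On the other hand, a number which depends only on
the dimension and on the required precision is enough to approximate it.

\begin{theorem}\label{blowups}
For every $\epsilon>0$ there is a divisor $E$ over $X$, with center $\{x\}$,
such that
$$A(E)\leq n+\frac{n}{\epsilon}\qquad\text{and}\qquad
\frac{A(E)}{\ord_E(Y)}\leq(1+\epsilon)\,c_x(X,Y).$$
If we repeatedly blow up the center of $E$, then $E$ appears after at most
$n/\epsilon+1$ steps.
\end{theorem}

\begin{proof}
Let $c=c_x(X,Y)$, which is positive by Proposition~\ref{cone}, and let
$m=\lfloor n/(\epsilon c)\rfloor$. A component of $Y_m^x$ of maximal dimension
defines a cylinder $C$ lying over $x$, with $\ord_C(Y)\geq m+1$. By
(\ref{twosided}), which holds trivially also for $m=0$, we have
$$\codim C\leq(m+1)n-m(n-c)=cm+n.$$
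Theorem~\ref{cylinders} gives $E$ and $j\geq 1$ such that
$j\ord_E(Y)\geq m+1$ and $jA(E)\leq cm+n$. Hence $A(E)\leq n+n/\epsilon$ and
$$\frac{A(E)}{\ord_E(Y)}\leq\frac{cm+n}{m+1}\leq c+\frac{n}{m+1}
\leq(1+\epsilon)c.$$

For the last assertion we may assume that $n\geq 2$. At each step we work
around the generic point of the center, where both the center and the ambient
variety are smooth. The first blow-up contributes at least $n-1$ to $A(E)-1$,
and each later one contributes at least one. Thus there are at most
$A(E)-n+1$ steps.
\end{proof}

\begin{remark}
Theorem~\ref{main1} gives an algorithm for finding $c_x(X,Y)$ with error at
most $\epsilon$: compute the dimension of $Y_m^x$ for
$m=\lceil n/\epsilon\rceil$. This scheme is given by explicit equations in
$nm$ variables. No resolution of singularities is involved, so the algorithm
applies equally in positive characteristic.
\end{remark}

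For isolated hypersurface singularities, the bound in Theorem~\ref{main2} can
be expressed in terms of the Milnor number.

\begin{corollary}\label{milnor}
Let $k=\CC$, and let $Y$ be a hypersurface with an isolated singularity at
$x$, of Milnor number $\mu$. Then $c_x(X,Y)=n-(\dim_xY_m)/(m+1)$ for some $m$
with $m+1\leq 2^nC_n\mu$.
\end{corollary}

\begin{proof}
If $c_x(X,Y)=1$, we take $m=0$. Otherwise $Y$ does not have rational
singularities at $x$. Let $f$ be a local equation of $Y$, let $J$ be the ideal
of its partial derivatives, and put $\fb=(f)+J^2$. After shrinking $X$, this
ideal is cosupported at $x$. It is shown in \cite{ckm} that for a hypersurface
which does not have rational singularities, $\fb$ and $f$ have the same log
canonical threshold.

Since $e(\fb)\leq e(J^2)=2^n\mu$, Theorem~\ref{main2} gives a divisor $E$
with center $\{x\}$ such that $A(E)/\ord_E(\fb)=c_x(X,Y)$ and
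$\ord_E(\fb)\leq 2^nC_n\mu$. We have $\ord_E(f)\geq\ord_E(\fb)$, and a strict
inequality would contradict the definition of $c_x(X,Y)$. Thus $E$ computes
$c_x(X,Y)$, and we apply Corollary~\ref{known} with $m+1=\ord_E(f)$.
\end{proof}

We finish by showing that our main estimates cannot be improved.

\begin{example}\label{monomial}
Let $Y\subset\Aff^n$ be defined by $\fa=(x_1^{a_1},\ldots,x_n^{a_n})$, and let
$x$ be the origin. An $m$-jet lies on $Y$ if and only if its $i$th coordinate
has order greater than $m/a_i$, for every $i$. Hence
$$\dim Y_m=\dim Y_m^x=\sum_{i=1}^n\bigl(m-\lfloor m/a_i\rfloor\bigr),
\qquad c_x(X,Y)=\sum_{i=1}^n\frac{1}{a_i}.$$
The lower bound in Theorem~\ref{main1} is an equality when all $a_i$ divide
$m$. The upper bound is an equality if and only if all $a_i$ divide $m+1$.

If the $a_i$ are pairwise coprime, it follows that the supremum is first
reached for $m+1=a_1\cdots a_n=e(\fa)$. For large $d$ we can take the $a_i$ to
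be distinct primes between $d/2$ and $d$, and then $m+1\geq 2^{-n}d^n$.
Therefore both bounds in Theorem~\ref{main2} are optimal up to a constant
depending only on $n$.
\end{example}

\begin{thebibliography}{BGMW}

\bibitem[BGMW]{bgmw}
E.~Bierstone, D.~Grigoriev, P.~Milman and J.~W\l odarczyk,
\emph{Effective Hironaka resolution and its complexity},
Asian J. Math. \textbf{15} (2011), 193--228.

\bibitem[Br]{briancon}
J.~Brian\c{c}on, \emph{Description de ${\rm Hilb}^n\CC\{x,y\}$},
Invent. Math. \textbf{41} (1977), 45--89.

\bibitem[CKM]{ckm}
R.~Cluckers, J.~Koll\'ar and M.~Musta\c{t}\v{a},
\emph{The log canonical threshold and rational singularities},
arXiv:2202.08425.

\bibitem[DK]{dk}
J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity
exponents and K\"ahler--Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem[ELM]{elm}
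L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\v{a},
\emph{Contact loci in arc spaces},
Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[Fu]{fujino}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[GZ]{gz}
Q.~Guan and X.~Zhou, \emph{Effectiveness of Demailly's strong openness
conjecture and related problems},
Invent. Math. \textbf{202} (2015), 635--676.

\bibitem[HMX1]{hmx}
C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu,
\emph{ACC for log canonical thresholds},
Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HMX2]{hmx2}
C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu,
\emph{Boundedness of moduli of varieties of general type},
J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[Ko]{kollar}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

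\bibitem[Lan]{landi}
A.~Landi, \emph{Minimal log discrepancies are lower semicontinuous and
bounded}, arXiv:2611.30971.

\bibitem[Laz]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mu1]{mustata}
M.~Musta\c{t}\v{a}, \emph{Singularities of pairs via jet schemes},
J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Mu2]{mustata2}
M.~Musta\c{t}\v{a}, \emph{The dimension of jet schemes of singular varieties},
arXiv:1404.7731.

\bibitem[OX]{ox}
Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its
applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

\bibitem[Zh]{zhu}
Z.~Zhu, \emph{Log canonical thresholds in positive characteristic},
Math. Z. \textbf{287} (2017), 1235--1253.

\end{thebibliography}

\end{document}
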